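\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\RE{\mathbb R}
\def\CO{\mathbb C}
\def\Sf{\mathbb S}
\def\B{\mathsf B}
\def\N{\mathcal N}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\LL{\mathscr L}
\def\Sch{\mathfrak S}
\def\Hi{\mathfrak H}
\def\Ro{R_{\circ}}
\def\eps{\epsilon}
\def\comp{{\rm comp}}
\def\loc{{\rm loc}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Scattering for arbitrary self-adjoint boundary conditions]{Limiting Absorption Principle, Scattering Matrix and Completeness for Laplace Operators with Arbitrary Self-adjoint Boundary Conditions on Compact Sets}
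\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We develop the scattering theory of all self-adjoint realizations of the Laplacian with boundary conditions on a compact null set $K\subset\RE^{n}$, for example a hypersurface. No semi-boundedness, compactness or regularity is assumed. A nonzero energy satisfies the limiting absorption principle exactly when it is neither an eigenvalue nor in the essential spectrum of the boundary parameter $T$. With a weight vanishing at $K$ the principle holds at almost every energy, and for smooth hypersurfaces we find the exact rate of vanishing that is needed. For every realization we express the wave operators and the scattering matrix through the Weyl function and characterize completeness. If $K$ has dimension less than two, completeness is equivalent to the absence of absolutely continuous spectrum of $T$; for smooth hypersurfaces of dimension at least two, both implications fail. If $\RE^{n}\backslash K$ is connected, incoming and outgoing states together always span the positive spectral subspace.
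\end{abstract}

\maketitle

\section{Introduction}
Let $K\subset\RE^{n}$, $n\ge2$, be a compact set of Lebesgue measure zero, and let $A$ be a self-adjoint extension in $L^{2}(\RE^{n})$ of $-\Delta|C^{\infty}_{\comp}(\RE^{n}\backslash K)$. For $K=\Gamma$, the smooth boundary of a bounded open set $\Omega$, Mantile, Posilicano and Sini proved a Limiting Absorption Principle (LAP) and a limit Kre\u\i n formula \cite[Theorems 4.2 and 4.5]{MPS}. They assume that $A$ is semi-bounded and impose a regularity condition which makes the difference between the resolvents of $A$ and of the free Laplacian compact. Under further regularity conditions they represent the wave operators and the scattering matrix in terms of an operator-valued Weyl function \cite[Theorems 5.5 and 5.6]{MPS}. Mantile and Posilicano \cite{MP1}, \cite{MP2} extended the theory to Lipschitz hypersurfaces, $d$-sets and additional potentials, keeping the semi-boundedness and a compactness hypothesis. The abstract formula of Behrndt, Malamud and Neidhardt \cite{BMN} requires a trace-class resolvent difference, and the black box theory of Sj\"ostrand and Zworski \cite{SZ} requires a locally compact resolvent.

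Our aim is to remove all hypotheses on $A$ and to determine what then remains true. The extensions are parametrized by self-adjoint operators $T$ acting in closed subspaces of a deficiency space (Theorem \ref{krein}), and the resolvent difference is compact exactly when $\sigma_{ess}(T)=\emptyset$. Outside that case new phenomena are to be expected. Grubb \cite{Gr2} showed, for exterior problems, that $\sigma_{ess}(T)$ is added to the essential spectrum, and continuous spectrum can be created in a spectral gap \cite{ABN} (see also \cite{MN}). For potentials singular on a compact set, Pearson \cite{Pe1} found that waves can be absorbed at the singularity; the general theory of this effect is in \cite{Pe2}, \cite{DS}, \cite{CG}.

In Section 4 we prove that LAP in the usual weighted spaces, together with the limit Kre\u\i n formula, holds at $\lambda\ne0$ if and only if $\lambda\notin\sigma_{ess}(T)\cup\sigma_{p}(A)$ (Theorem \ref{LAP}). It can therefore fail at every energy. Nevertheless, for every extension it holds at almost every energy if the weight vanishes at $K$ fast enough (Theorem \ref{aeLAP}). For $K=\Gamma$ and a weight behaving like $\omega(\dist(x,\Gamma))$, with $\omega$ nondecreasing, the necessary and sufficient condition is
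$$
\int_{0}^{1}\omega(t)^{2}\,t^{-n}\,dt<\infty
$$
(Theorem \ref{sharp}). For $\omega(t)=t^{s}$ this reads $s>(n-1)/2$.

In Section 5 we extend to every $A$ the representation of the wave operators $W_{\pm}$ by generalized eigenfunctions and the Weyl function formula for the scattering matrix (Theorems \ref{wave} and \ref{SM}). The scattering matrix is in general a contraction, and we compute its defect. If $\RE^{n}\backslash K$ is connected, as for an open screen, we show that $\ran(W_{+})+\ran(W_{-})$ is always dense in the positive spectral subspace. In particular the positive spectrum is then purely absolutely continuous (Theorem \ref{joint}).

Section 6 concerns completeness. Theorem \ref{criterion} gives a necessary and sufficient condition in terms of the Weyl function; it is satisfied whenever $\sigma_{ess}(T)$ has measure zero. Theorem \ref{dichotomy} determines, for every $K$, how far the unitary equivalence class of $T$ decides the question. There are two alternatives. In the first, which includes all sets of upper Minkowski dimension less than two, completeness holds if and only if $T$ has no absolutely continuous spectrum. In the second, which includes $K=\Gamma$ for $n\ge3$, every class whose essential spectrum has positive measure contains both a complete and an incomplete extension. Section 7 contains examples.

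The proofs use the stationary method in the form given by Birman and \`Entina \cite{BE} (see \cite{Y}); the origin of the other tools is indicated where they appear. Three points are not settled here. We do not study the threshold $\lambda=0$. The optimality of the weight is proved only for smooth closed hypersurfaces. Finally, when $\sigma_{ess}(T)$ is uncountable, we do not describe the singular continuous spectrum at negative energies or that carried by bounded components of $\RE^{n}\backslash K$.

\section{Preliminaries}
\subsection{Notation and weighted spaces}
Scalar products and dualities $\langle\cdot,\cdot\rangle$ are antilinear in the first argument, and a prime on a trace-type map denotes its dual. Hilbert spaces are separable. We write $\Sch_{1}$, $\Sch_{2}$ for the trace and Hilbert--Schmidt classes, $\|\cdot\|_{1}$, $\|\cdot\|_{2}$ for their norms, $s_{j}$ for singular values, and $|I|$ for Lebesgue measure. Function spaces are over $\RE^{n}$ unless otherwise stated. We set $H^{s}_{\alpha}:=\{u:\langle x\rangle^{\alpha}u\in H^{s}\}$ and $L^{2}_{\alpha}:=H^{0}_{\alpha}$, and $\mathscr S$ is the Schwartz space.

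We fix an open ball $B\supset K$, a real $\chi\in C^{\infty}_{\comp}(B)$ equal to $1$ near $K$, and an integer $m>2+n/2$. Multiplication by a test function is then Hilbert--Schmidt from $H^{m}$ to $H^{2}$. We set $d(x):=\dist(x,K)$. Throughout,
$$
\zeta:=z+1\,,
$$
and in limits as $\eps\downarrow0$ it is understood that $z=\lambda\pm i\eps$.

\subsection{The free Laplacian}
Let $A_{0}:=-\Delta$ on $H^{2}$, $R^{0}_{z}:=(A_{0}-z)^{-1}$ and $\Ro:=(A_{0}+1)^{-1}$. Then
\be\label{exp}
(1-\zeta\Ro)^{-1}=1+\zeta R^{0}_{z}\,,\qquad
R^{0}_{z}=\sum_{j=0}^{m-1}\zeta^{j}\Ro^{j+1}+\zeta^{m}\Ro^{m}R^{0}_{z}\,.
\ee
For $\alpha>\frac12$ and $s\in\RE$, the map $z\mapsto R^{0}_{z}\in\B(H^{s}_{\alpha},H^{s+2}_{-\alpha})$ extends continuously from $\CO_{\pm}$ to $\overline{\CO_{\pm}}\backslash\{0\}$. This is proved in \cite[Section 4]{Agm} for $s=0$, and the general case follows by commuting with powers of $\Ro$. The boundary values $R^{0,\pm}_{\lambda}$ satisfy
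\be\label{stone}
R^{0,+}_{\lambda}-R^{0,-}_{\lambda}=2\pi i\,F_{\lambda}'F_{\lambda}\,,\qquad
F_{k^{2}}u(\hat\xi):=2^{-\frac12}k^{\frac{n-2}2}\,\F u(k\hat\xi)\,.
\ee
Here $k>0$, $\hat\xi\in\Sf^{n-1}$, $\F$ is the unitary Fourier transform, and $F_{\lambda}:=0$ for $\lambda<0$. The map $u\mapsto(F_{\lambda}u)_{\lambda>0}$ is unitary onto $L^{2}((0,\infty);L^{2}(\Sf^{n-1}))$ and diagonalizes $A_{0}$.

We use Rellich's theorem in the following form (see \cite[Chapter 9]{McL}). A solution of $(\Delta+\lambda)u=0$ outside $B$, with $\lambda>0$, vanishes there if it is square integrable or satisfies both Sommerfeld conditions. In particular, for a distribution $\sigma$ supported in $B$,
\be\label{rellich}
R^{0,+}_{\lambda}\sigma=R^{0,-}_{\lambda}\sigma\quad\Longrightarrow\quad R^{0,\pm}_{\lambda}\sigma=0\ \text{ outside }B\,.
\ee

\subsection{Operator-valued Nevanlinna functions}
A family $Q_{z}$, $z\in\CO\backslash\RE$, in a Hilbert space $X$ will be called \emph{admissible} if it is the sum of a self-adjoint operator and a holomorphic $\B(X)$-valued function, $Q_{\bar z}=Q_{z}^{*}$, and
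\be\label{adm}
-\im\langle\phi,Q_{z}\phi\rangle\ge\frac{\im z}{(1+|\zeta|)^{2}}\,\|\phi\|^{2}\,,\qquad z\in\CO_{+}\,,\ \phi\in\dom(Q_{z})\,.
\ee
Then $Q_{z}^{-1}\in\B(X)$ is holomorphic and has nonnegative imaginary part in $\CO_{+}$, that is, it is a Nevanlinna function. An $\Sch_{1}$-valued Nevanlinna function has boundary values in $\Sch_{2}$ at almost every real point (de Branges, Birman--\`Entina, Naboko; see \cite[Theorem 2.2]{GMN}). This gives the following statement.

\begin{theorem}\label{BEN}
If $Q_{z}$ is admissible and $Z$ is a Hilbert--Schmidt operator with values in $X$, then $Z^{*}Q_{\lambda\pm i\eps}^{-1}Z$ converges in norm as $\eps\downarrow0$ for a.e. $\lambda\in\RE$.
\end{theorem}

\section{Self-adjoint Laplace operators with boundary conditions on compact sets}
Let
$$
\N:=\{\phi\in L^{2}:(-\Delta+1)\phi=0\ \text{in }\RE^{n}\backslash K\}\,,
$$
and let $P_{K}$ be the orthogonal projection onto $\N$. Since $|K|=0$, one has $\N\cap H^{2}=\{0\}$. Given a closed subspace $X\subseteq\N$ with orthogonal projection $P$, we define
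$$
\tau:=P(A_{0}+1)\in\B(H^{2},X)\,,\qquad\text{so that}\quad\tau'\phi=(-\Delta+1)\phi\in H^{-2}\,.
$$
The distribution $\tau'\phi$ is supported in $K$. Hence $\tau u$ depends only on the values of $u$ near $K$, and $\tau u:=\tau(\chi u)$ extends $\tau$ to $H^{2}_{\loc}$. Given a self-adjoint operator $T$ in $X$, the Weyl function is
\be\label{Q}
Q_{z}:=T+1-\zeta P(1-\zeta\Ro)^{-1}|X=T-z-\zeta^{2}PR^{0}_{z}|X\,.
\ee
Since $R^{0}_{z}\tau'\phi=(1-\zeta\Ro)^{-1}\phi$, the spectral theorem gives
\be\label{ImQ}
-\im\langle\phi,Q_{z}\phi\rangle=\im z\;\|R^{0}_{z}\tau'\phi\|^{2}\,,\qquad
\|R^{0}_{z}\tau'\phi\|\ge\frac{\|\phi\|}{1+|\zeta|}\,.
\ee
Thus $Q_{z}$ is admissible. We set
$$
L_{z}:=Q_{z}^{-1}\,,\qquad\LL_{z}:=\tau'L_{z}\tau\,.
$$
The following parametrization is the classical one of Birman, Kre\u\i n and Vi\v sik; see \cite{Gr1}, \cite{Po}.

\begin{theorem}\label{krein}
The self-adjoint extensions of $-\Delta|C^{\infty}_{\comp}(\RE^{n}\backslash K)$ are exactly the operators $A=A_{X,T}$ defined by $(A+1)(u_{\circ}+\phi):=(A_{0}+1)u_{\circ}$ on
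$$
\dom(A):=\{u_{\circ}+\phi:\ u_{\circ}\in H^{2},\ \phi\in\dom(T),\ \tau u_{\circ}=(T+1)\phi\}\,.
$$
For $z\in\CO\backslash\RE$,
\be\label{K}
R_{z}:=(A-z)^{-1}=R^{0}_{z}+R^{0}_{z}\LL_{z}R^{0}_{z}\,.
\ee
\end{theorem}

To check \eqref{K} in the present normalization, note that $(A-z)(u_{\circ}+\phi)=f$ means $u_{\circ}=R^{0}_{z}(f+\zeta\phi)$, and the boundary condition then reads $Q_{z}\phi=\tau R^{0}_{z}f$.

From now on $A=A_{X,T}$ is arbitrary, $E$ is its spectral measure and $P_{ac}$ is the projection onto its absolutely continuous subspace.

\begin{remark}\label{dict}
Let $K=\Gamma$ and use the notation of \cite[Section 3]{MPS}. Then $-\Delta_{\Pi,\Theta}=A_{X,T}$, where $X=\ran(G\Pi')$ and $\Theta=(G\Pi')'(T+1)G\Pi'$. Moreover
$$
\Theta+\Pi M_{-z}\Pi'=(G\Pi')'Q_{z}G\Pi'\,,\qquad
\LL_{z}=\gamma'\Pi'(\Theta+\Pi M_{-z}\Pi')^{-1}\Pi\gamma\,.
$$
For any $K$, \eqref{ImQ} and \eqref{K} show that $R_{z}-R^{0}_{z}$ is compact if and only if $L_{z}$ is, that is, if and only if $\sigma_{ess}(T)=\emptyset$. This is the case under the hypotheses of \cite[Theorem 4.2]{MPS}.
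\end{remark}

\begin{lemma}\label{map}
1) The operators $\tau|H^{m}$ and $(1-\chi)\Ro^{j}P$, $j\ge0$, are Hilbert--Schmidt, and $\Ro P$ is compact.

\noindent
2) $X$ embeds continuously in $L^{2}_{\alpha}$ for every $\alpha$. The operator $PR^{0}_{z}|X$ is compact and extends norm-continuously to $\overline{\CO_{\pm}}\backslash\{0\}$.
\end{lemma}
\begin{proof}
The claim on $\tau$ follows from $\tau=\tau\chi$. We have $\Ro^{j}\phi=\Ro^{j+1}\tau'\phi$, and away from the diagonal the kernel of $\Ro^{j+1}$ is smooth and decays exponentially with all its derivatives. Hence $(1-\chi)\Ro^{j}P$ maps $L^{2}$ continuously into $\mathscr S$. Since $\chi\Ro$ is compact, this gives 1) and the embedding. By duality $P$ extends to $L^{2}_{-2}$. So $PR^{0}_{z}|X$ factors as $X\to L^{2}_{1}\to H^{2}_{-1}\to L^{2}_{-2}\to X$, and the third map is compact.
\end{proof}

We denote by $Q^{\pm}_{\lambda}$, $\lambda\ne0$, the resulting boundary values of \eqref{Q}.

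\section{The Limiting Absorption Principle}
Let
$$
\E:=\RE\backslash\big(\{0\}\cup\sigma_{ess}(T)\cup\sigma_{p}(A)\big)\,.
$$

\begin{theorem}\label{LAP}
Let $\alpha>\frac12$ and $\lambda\in\RE\backslash\{0\}$.

\noindent
1) For either sign, the following are equivalent:

(a) $\lambda\in\E$;

(b) $Q^{\pm}_{\lambda}$ has a bounded inverse;

(c) $R^{\pm}_{\lambda}:=\lim_{\eps\downarrow0}R_{\lambda\pm i\eps}$ exists in $\B(L^{2}_{\alpha},L^{2}_{-\alpha})$.

\noindent
The set $\E$ is open, $L_{z}$ and $R_{z}$ extend continuously to $\CO_{\pm}\cup\E$, and
\be\label{Klim}
R^{\pm}_{\lambda}=R^{0,\pm}_{\lambda}+R^{0,\pm}_{\lambda}\tau'(Q^{\pm}_{\lambda})^{-1}\tau R^{0,\pm}_{\lambda}\,,\qquad\lambda\in\E\,.
\ee
2) If $\lambda\in\sigma_{ess}(T)$, then $\|1_{B}R_{\lambda\pm i\eps}1_{B}\|=1/\eps$ for every $\eps>0$.

\noindent
3) If $\lambda\notin\sigma_{ess}(T)$, then some neighborhood of $\lambda$ contains only finitely many eigenvalues of $A$, counted with multiplicity.
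\end{theorem}
\begin{proof}
We begin with 2). Take orthonormal $\phi_{j}$ with $(T-\lambda)\phi_{j}\to0$ and put $u_{j}:=\Ro(T+1)\phi_{j}+\phi_{j}$. Then $u_{j}\in\dom(A)$ and $(A+1)u_{j}=(T+1)\phi_{j}$. By Lemma \ref{map}, $u_{j}-\phi_{j}\to0$ and $\phi_{j}-1_{B}\phi_{j}\to0$. Hence $(A-\lambda)u_{j}\to0$ and $\langle\phi_{j},1_{B}R_{z}1_{B}\phi_{j}\rangle\to(\lambda-z)^{-1}$. This gives the lower bound, and the upper bound holds for any self-adjoint operator.

(a)$\Rightarrow$(b). By Lemma \ref{map}, $Q^{\pm}_{\lambda}$ is a compact perturbation of $T-\lambda$, so it is Fredholm of index zero. Suppose $Q^{\pm}_{\lambda}\phi=0$, and set
$$
u:=R^{0,\pm}_{\lambda}\tau'\phi=u_{\circ}+\phi\,,\qquad u_{\circ}:=(\lambda+1)R^{0,\pm}_{\lambda}\phi\,.
$$
If $\lambda<0$, then $u\in L^{2}$. If $\lambda>0$, then $0=\im\langle\phi,Q^{\pm}_{\lambda}\phi\rangle=\mp\pi\|F_{\lambda}\tau'\phi\|^{2}$, and $u\in L^{2}$ by \eqref{stone} and \eqref{rellich}. In both cases $(-\Delta+1)u_{\circ}=(\lambda+1)u$. So $u_{\circ}\in H^{2}$ and $\tau u_{\circ}=(\lambda+1)Pu=(T+1)\phi$, the last equality being $Q^{\pm}_{\lambda}\phi=0$. Thus $u\in\dom(A)$ and $Au=\lambda u$. By (a), $u=0$, and so $\phi\in X\cap H^{2}=\{0\}$.

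(b)$\Rightarrow$(c). The difference $Q_{z}-T$ is norm-continuous on $\overline{\CO_{\pm}}\backslash\{0\}$. By a Neumann series, $Q_{z}^{-1}$ exists and is continuous near $\lambda$ in that set. Passing to the limit in \eqref{K} gives (c), \eqref{Klim} and the continuity statements. It also shows that (b) is an open condition.

(c)$\Rightarrow$(a). By 2), $\lambda\notin\sigma_{ess}(T)$. Moreover $\|E(\{\lambda\})f\|^{2}=\lim\eps|\langle f,R_{z}f\rangle|=0$ for all $f\in L^{2}_{\alpha}$, so $\lambda\notin\sigma_{p}(A)$.

3) Let $u_{j}=u_{\circ,j}+\phi_{j}$ be orthonormal eigenfunctions with eigenvalues $\lambda_{j}\to\lambda$. Since $u_{\circ,j}=(\lambda_{j}+1)\Ro u_{j}$, the sequence $\phi_{j}$ tends weakly to zero. If $\lambda>0$, the $u_{j}$ eventually vanish outside $B$, and $u_{\circ,j}\to0$ because $\Ro1_{B}$ is compact. If $\lambda<0$, then $u_{\circ,j}=(\lambda_{j}+1)R^{0}_{\lambda_{j}}\phi_{j}\to0$ because $\Ro P$ is compact. Therefore $\|\phi_{j}\|\to1$ and $(T-\lambda_{j})\phi_{j}=(\lambda_{j}+1)Pu_{\circ,j}\to0$. Hence $\lambda\in\sigma_{ess}(T)$.
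\end{proof}

The obstruction in 2) comes from states concentrating at $K$. Once these are damped, the limits exist almost everywhere, also inside $\sigma_{ess}(T)$.

\begin{theorem}\label{aeLAP}
1) The set $\E_{*}\supseteq\E$ of those $\lambda\ne0$ for which the limits
$$
\LL^{\pm}_{\lambda}:=\lim_{\eps\downarrow0}\LL_{\lambda\pm i\eps}
$$
exist in $\B(H^{m},H^{-m})$ has full measure in $\RE$.

\noindent
2) Let $w$ be a measurable function such that
\be\label{w}
0\le w\le c\,\langle x\rangle^{-\alpha}\ \text{ for some }\alpha>\tfrac12\,,\qquad\int_{\{d<1\}}w^{2}d^{-n}\,dx<\infty\,.
\ee
Then $wR_{\lambda\pm i\eps}w$ converges in $\B(L^{2})$ as $\eps\downarrow0$ for a.e. $\lambda\in\RE$.
\end{theorem}
\begin{proof}
1) is Theorem \ref{BEN} with $Z=\tau|H^{m}$.

2) By interior elliptic regularity and scaling, if $u$ is smooth in the ball $B(x,r)$ and $r\le1$, then
$$
|u(x)|^{2}\le c\,r^{-n}\sum_{l=0}^{m}\|\Delta^{l}u\|^{2}_{L^{2}(B(x,r))}\,.
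$$
Let $u=\Ro^{j}\phi$ with $\phi\in X$. Outside $K$, the function $(1-\Delta)^{l}u$ equals $\Ro^{j-l}\phi$ for $l\le j$ and vanishes for $l>j$. Taking $r=\min(1,d(x))$, we see that the functional $\phi\mapsto(\Ro^{j}\phi)(x)$ has squared norm at most $c\min(1,d(x))^{-n}$. By \eqref{w}, $\chi w\Ro^{j}P\in\Sch_{2}$, and then $w\Ro^{j}P\in\Sch_{2}$ by Lemma \ref{map}. Now \eqref{exp} gives $\tau R^{0}_{z}w=ZY_{z}$, where
\begin{align*}
Z(f_{0},\dots,f_{m})&:=\sum_{j=0}^{m-1}P\Ro^{j}wf_{j}+\tau f_{m}\,,\\
Y_{z}f&:=(f,\zeta f,\dots,\zeta^{m-1}f,\zeta^{m}\chi\Ro^{m}R^{0}_{z}wf)\,.
\end{align*}
The operator $Z:(L^{2})^{m}\oplus H^{m}\to X$ is Hilbert--Schmidt, and $Y_{z}$ is norm-continuous on $\overline{\CO_{\pm}}\backslash\{0\}$. Since
$$
wR_{z}w=wR^{0}_{z}w+Y_{\bar z}^{*}(Z^{*}L_{z}Z)Y_{z}\,,
$$
Theorem \ref{BEN} concludes the proof.
\end{proof}

The integral condition in \eqref{w} cannot be weakened. The construction below prescribes eigenfunctions, as in the inverse spectral theory of extensions \cite{ABN}. For abstract Nevanlinna functions, the failure of boundary values outside the trace class is due to Naboko \cite{Nab}.

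\begin{theorem}\label{sharp}
Let $K=\Gamma=\partial\Omega$ be smooth, let $\omega:(0,\infty)\to(0,1]$ be nondecreasing, and let $w:=\omega(d)\langle x\rangle^{-\alpha}$ with $\alpha>\frac12$. If $\int_{0}^{1}\omega(t)^{2}t^{-n}dt<\infty$, then \eqref{w} holds. Otherwise there is an extension $A$ such that
$$
\limsup_{\eps\downarrow0}\|wR_{\lambda\pm i\eps}w\|=\infty\qquad\text{for every }\lambda\in\RE\,.
$$
\end{theorem}
\begin{proof}
The first claim follows by using normal coordinates near $\Gamma$. Suppose that the integral diverges. Let $\sigma_{D}$ be the Dirichlet spectrum of $-\Delta$ in $\Omega$, and let $I\subset\RE\backslash\sigma_{D}$ be a compact interval. We claim that there is $c_{I}\in(0,1]$ with the following property. Given $\lambda\in I$ and $j-1$ real functions in $L^{2}(\Omega)$, there is a real unit vector $\psi\in L^{2}(\Omega)$, orthogonal to them, such that
\be\label{aj}
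(\Delta+\lambda)\psi=0\ \text{ in }\Omega\,,\qquad\|w\psi\|^{2}\ge a_{j}(I):=c_{I}\,\omega\big(c_{I}j^{-\frac1{n-1}}\big)^{2}\,.
\ee
Indeed, consider the solutions whose Dirichlet datum $f$ lies in the real span of the first $j$ eigenfunctions of the Laplace--Beltrami operator on $\Gamma$. They form a space of dimension $j$, which contains a unit vector $\psi$ with the required orthogonality. We use in turn the well-posedness of the Dirichlet problem, Weyl's law on $\Gamma$, and the trace estimate $\|f\|_{H^{-1/2}(\Gamma)}\le c(\|\psi\|+\|\Delta\psi\|_{L^{2}(\Omega)})$ (see \cite[Section 2.1]{MPS}). With constants depending only on $I$ and $\Omega$, they give
$$
\|\psi\|_{H^{1}(\Omega)}\le c\,\|f\|_{H^{1/2}(\Gamma)}\le c\,j^{\frac1{n-1}}\|f\|_{H^{-1/2}(\Gamma)}\le c\,j^{\frac1{n-1}}\,.
$$
The multiplicative trace inequality on the surfaces parallel to $\Gamma$ yields, for small $\delta$,
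$$
\int_{\Omega\cap\{d<\delta\}}|\psi|^{2}dx\le c\,\delta\,\|\psi\|\,\|\psi\|_{H^{1}(\Omega)}\,.
$$
This is at most $\frac12$ for $\delta=c_{I}j^{-1/(n-1)}$ with $c_{I}$ small, and \eqref{aj} follows. By monotonicity of $\omega$ and the substitution $t=c_{I}y^{-1/(n-1)}$, the divergence of the integral gives $\sum_{j}a_{j}(I)=\infty$.

Choose compact intervals $I_{1},I_{2},\dots$ in $\RE\backslash\sigma_{D}$ such that every point of that set lies in infinitely many of them. We build in stages an orthonormal sequence of real solutions $\psi_{j}$ with energies $\lambda_{j}$. Stage $p$ starts, at the first unused index $j$, with $\lambda_{j}=\min I_{p}$. It chooses $\psi_{j}$ according to \eqref{aj} and continues with $\lambda_{j+1}=\lambda_{j}+a_{j}(I_{p})/p$ as long as this point lies in $I_{p}$. This stops after finitely many steps. The stage ends by adding one more solution, whose energy is the $p$-th point of $\sigma_{D}$. That is possible because the real solutions at a given energy form an infinite-dimensional space.

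Extend the $\psi_{j}$ by zero. The operator which acts as $-\Delta$ outside $\Gamma$ on $C^{\infty}_{\comp}(\RE^{n}\backslash\Gamma)+\operatorname{span}\{\psi_{j}\}$ is symmetric and commutes with complex conjugation. By von Neumann's theorem it has a self-adjoint extension $A$, and $A\psi_{j}=\lambda_{j}\psi_{j}$.

Each point of $\sigma_{D}$ is an eigenvalue of $A$, and there the conclusion follows from $w>0$ a.e. If $\lambda\in I_{p}$, some index $j$ of stage $p$ satisfies $|\lambda-\lambda_{j}|\le\eps:=a_{j}(I_{p})/p\le1/p$. For this $\eps$,
$$
\|wR_{\lambda\pm i\eps}w\|\ge\|w(\im R_{\lambda+i\eps})w\|\ge\frac{\eps\,\|w\psi_{j}\|^{2}}{(\lambda-\lambda_{j})^{2}+\eps^{2}}\ge\frac p2\,.
$$
Every $\lambda\notin\sigma_{D}$ admits arbitrarily large such $p$.
\end{proof}

\section{Eigenfunction expansion and the scattering matrix}
For $\lambda\in\E_{*}$ the operators $\LL^{\pm}_{\lambda}=\chi\LL^{\pm}_{\lambda}\chi$ map $H^{m}_{\loc}$ to distributions supported in $K$, and they are dual to each other. Starting from the plane waves $u^{\circ}_{\xi}(x):=e^{i\xi\cdot x}$, we define
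$$
u^{\pm}_{\xi}:=u^{\circ}_{\xi}+R^{0,\mp}_{\lambda}\LL^{\mp}_{\lambda}u^{\circ}_{\xi}\,,\qquad\lambda=|\xi|^{2}\in\E_{*}\,.
$$
These are tempered distributions which solve the Helmholtz equation outside $K$. For $\lambda\in\E$ they are locally square integrable, and by Remark \ref{dict} they reduce to the generalized eigenfunctions of \cite{MPS} in the setting of that paper. For $g\in\mathscr S$ we set
$$
\F_{\pm}g(\xi):=(2\pi)^{-\frac n2}\langle u^{\pm}_{\xi},g\rangle\,,\qquad
F^{\pm}_{\lambda}g:=F_{\lambda}\big(g+\LL^{\pm}_{\lambda}R^{0,\pm}_{\lambda}g\big)\,.
$$
Then $F^{\pm}_{\lambda}$ is related to $\F_{\pm}$ as $F_{\lambda}$ is to $\F$ in \eqref{stone}.

Let $V:=[\Delta,\chi]$, a first order operator with coefficients compactly supported in $B\backslash K$. Multiplication by $1-\chi$ maps both $H^{2}$ and $\dom(A)$ into their intersection, and on the respective domains
\be\label{V}
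A(1-\chi)-(1-\chi)A_{0}=V\,,\qquad A_{0}(1-\chi)-(1-\chi)A=V\,.
\ee
The next lemma separates the flux which escapes to infinity from the flux absorbed at $K$.

\begin{lemma}\label{flux}
Let $\lambda\ne0$, $g\in\mathscr S$ and $\phi_{\eps}\in X$. Suppose that $\tau'\phi_{\eps}\to\sigma$ in $H^{-m}$ and that $\frac\eps\pi\|R^{0}_{z}(g+\tau'\phi_{\eps})\|^{2}\to\ell<\infty$ as $\eps\downarrow0$. Then
$$
\lim_{\eps\downarrow0}\frac\eps\pi\,\|\phi_{\eps}\|^{2}=\ell-\|F_{\lambda}(g+\sigma)\|^{2}\,.
$$
\end{lemma}
\begin{proof}
Put $u_{\eps}:=R^{0}_{z}(g+\tau'\phi_{\eps})$ and $e_{N}:=1_{[0,N]}(A_{0})$, with $N>|\lambda|$. The distributions $\tau'\phi_{\eps}$ are supported in $K$, so their Fourier transforms converge locally uniformly. Hence
$$
\frac\eps\pi\,\|e_{N}u_{\eps}\|^{2}=\frac1\pi\int_{0}^{N}\frac{\eps\,\|F_{t}(g+\tau'\phi_{\eps})\|^{2}}{(t-\lambda)^{2}+\eps^{2}}\,dt\longrightarrow\|F_{\lambda}(g+\sigma)\|^{2}\,.
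$$
Thus $\frac\eps\pi\|(1-e_{N})u_{\eps}\|^{2}$ tends to the asserted limit, whatever $N$ is. On the other hand,
$$
(1-e_{N})u_{\eps}-\phi_{\eps}=(1-e_{N})R^{0}_{z}g-e_{N}\Ro\tau'\phi_{\eps}+\zeta(1-e_{N})R^{0}_{z}\phi_{\eps}\,.
$$
The norm of the right side is at most $c_{N}+|\zeta|(N-\lambda)^{-1}\|\phi_{\eps}\|$. Multiply by $\sqrt\eps$, let $\eps\downarrow0$, and then let $N\to\infty$.
\end{proof}

\begin{theorem}\label{wave}
The wave operators $W_{\pm}:=\text{\rm s-}\lim_{t\to\pm\infty}e^{itA}e^{-itA_{0}}$ exist. The maps $\F_{\pm}$ extend to partial isometries onto $L^{2}$, with initial spaces $\ran(W_{\pm})$, which intertwine $A$ with multiplication by $|\xi|^{2}$, and
$$
W_{\pm}=\F_{\pm}^{*}\F\,.
$$
For every $g\in\mathscr S$ and a.e. $\lambda\in\RE$,
\be\label{density}
\frac{d}{d\lambda}\|E((-\infty,\lambda])g\|^{2}=\|F^{\pm}_{\lambda}g\|^{2}+\lim_{\eps\downarrow0}\frac\eps\pi\,\|L_{\lambda\pm i\eps}\tau R^{0}_{\lambda\pm i\eps}g\|^{2}\,.
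\ee
\end{theorem}
\begin{proof}
Existence follows by the argument of Kupsch and Sandhas \cite{KS}. Let $\mathscr D:=\F^{*}C^{\infty}_{\comp}(\RE^{n}\backslash\{0\})$ and $f\in\mathscr D$. By non-stationary phase, $e^{-itA_{0}}f$ and all its derivatives decay on $B$ faster than any power of $|t|$. So $\chi e^{-itA_{0}}f\to0$, and by \eqref{V} the limits exist and equal
\be\label{cook}
W_{\pm}f=(1-\chi)f+i\int_{0}^{\pm\infty}e^{itA}Ve^{-itA_{0}}f\,dt\,.
\ee

By Fatou's theorem, $\frac\eps\pi\|R_{z}g\|^{2}$ converges a.e. to the left side of \eqref{density}. Hence \eqref{density} follows from \eqref{K}, Theorem \ref{aeLAP} and Lemma \ref{flux}, applied with $\phi_{\eps}=L_{z}\tau R^{0}_{z}g$. In particular $\int\|F^{\pm}_{\lambda}g\|^{2}d\lambda\le\|g\|^{2}$.

Writing $W_{\pm}$ as Abelian limits and using Plancherel's theorem in $t$, we get
$$
\langle W_{\pm}f,g\rangle=\lim_{\eps\downarrow0}\int_{\RE}\frac\eps\pi\,\langle R^{0}_{z}f,R_{z}g\rangle\,d\lambda\,.
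$$
By \eqref{K}, the integrand is the Poisson integral of $t\mapsto\langle F_{t}f,F_{t}(g+\LL_{z}R^{0}_{z}g)\rangle$. As in Lemma \ref{flux}, it converges to $\langle F_{\lambda}f,F^{\pm}_{\lambda}g\rangle$ for $\lambda\in\E_{*}$. The integral of its modulus over a Borel set $I$ is at most
$$
\|g\|\Big(\int_{I}\frac\eps\pi\,\|R^{0}_{z}f\|^{2}d\lambda\Big)^{1/2}\,,
$$
and $\frac\eps\pi\|R^{0}_{z}f\|^{2}$ converges in $L^{1}(\RE)$. Vitali's theorem therefore gives $\langle W_{\pm}f,g\rangle=\int\langle F_{\lambda}f,F^{\pm}_{\lambda}g\rangle\,d\lambda$. Thus $\F_{\pm}=\F W_{\pm}^{*}$ on $\mathscr S$. The remaining claims hold because $W_{\pm}$ are isometries intertwining $A_{0}$ and $A$.
\end{proof}

Let $S:=W_{+}^{*}W_{-}$ be the scattering operator. Its computation below does not use completeness.

\begin{theorem}\label{SM}
For $\lambda=k^{2}\in\E_{*}$, $k>0$, let $S_{\lambda}:=1+2\pi i\,F_{\lambda}\LL^{+}_{\lambda}F_{\lambda}'$. Thus $S_{\lambda}-1$ is the operator in $L^{2}(\Sf^{n-1})$ with kernel
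\be\label{kernel}
\frac{i}{4\pi}\Big(\frac k{2\pi}\Big)^{n-2}\lim_{\eps\downarrow0}\,\big\langle\tau u^{\circ}_{k\hat\xi}\,,Q_{k^{2}+i\eps}^{-1}\tau u^{\circ}_{k\hat\xi'}\big\rangle\,.
\ee
Then $S_{\lambda}$ is the scattering matrix: for every $g\in L^{2}$ one has $F_{\lambda}Sg=S_{\lambda}F_{\lambda}g$ for a.e. $\lambda>0$. Moreover, for $f\in L^{2}(\Sf^{n-1})$,
\be\label{optical}
\|f\|^{2}-\|S_{\lambda}f\|^{2}=4\pi\lim_{\eps\downarrow0}\eps\,\|L_{\lambda+i\eps}\tau F_{\lambda}'f\|^{2}\,.
\ee
In particular $S_{\lambda}$ is a contraction, and it is unitary for $\lambda\in\E$.
\end{theorem}
\begin{proof}
Let $h:=F_{\lambda}'f$, $z=\lambda+i\eps$ and $\phi_{\eps}:=L_{z}\tau h$. By \eqref{ImQ}, $\eps\|R^{0}_{z}\tau'\phi_{\eps}\|^{2}=\im\langle h,\LL_{z}h\rangle$. Lemma \ref{flux} with $g=0$ then gives
$$
\im\langle h,\LL^{+}_{\lambda}h\rangle=\pi\|F_{\lambda}\LL^{+}_{\lambda}h\|^{2}+\lim_{\eps\downarrow0}\eps\|\phi_{\eps}\|^{2}\,.
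$$
Inserting this in $\|S_{\lambda}f\|^{2}=\|f\|^{2}-4\pi\im\langle h,\LL^{+}_{\lambda}h\rangle+4\pi^{2}\|F_{\lambda}\LL^{+}_{\lambda}h\|^{2}$ proves \eqref{optical}. For $\lambda\in\E$ the right side of \eqref{optical} vanishes. Then $S_{\lambda}$ is an isometry and $S_{\lambda}-1$ is compact, so $S_{\lambda}$ is unitary.

Since the $S_{\lambda}$ are contractions, it suffices to compute $Sg$ for $g\in\mathscr D$. Put $v_{t}:=Ve^{-itA_{0}}g$. By \eqref{cook},
$$
(1-S)g=W_{+}^{*}(W_{+}-W_{-})g=i\int_{\RE}e^{itA_{0}}W_{+}^{*}v_{t}\,dt\,.
$$
The functions $v_{t}$ belong to $C^{\infty}_{\comp}(B)$ and $\|v_{t}\|_{H^{m}}$ is integrable. For $\lambda\in\E_{*}$, the map $F^{+}_{\lambda}$ is $H^{m}$-bounded on such functions. By Theorem \ref{wave} and Fubini's theorem, for a.e. $\lambda>0$,
$$
F_{\lambda}(1-S)g=i\,F^{+}_{\lambda}\int_{\RE}e^{it\lambda}v_{t}\,dt=2\pi i\,F^{+}_{\lambda}Vh\,,\qquad h:=F_{\lambda}'F_{\lambda}g\,.
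$$
Since $(\Delta+\lambda)h=0$, we have $Vh=-(A_{0}-\lambda)(\chi h)$. Hence $F_{\lambda}Vh=0$ and $R^{0,+}_{\lambda}Vh=-\chi h$. It follows that $F^{+}_{\lambda}Vh=-F_{\lambda}\LL^{+}_{\lambda}h$, as required.
\end{proof}

\begin{remark}
For $K=\Gamma$, the scalar product in \eqref{kernel} equals
$$
\big\langle\Pi\gamma u^{\circ}_{k\hat\xi}\,,(\Theta+\Pi M_{-(k^{2}+i\eps)}\Pi')^{-1}\Pi\gamma u^{\circ}_{k\hat\xi'}\big\rangle\,.
$$
So the representation in \cite[Theorem 5.6]{MPS} extends to every couple $(\Pi,\Theta)$, for a.e. $k$. With our convention on dualities, the kernel of $1-S_{k^{2}}$ is the complex conjugate of the function $s_{k}$ written there.
\end{remark}

Neither wave operator need be complete, but the two together account for every state of positive energy which is visible from outside.

\begin{theorem}\label{joint}
Let $v\in\ran E((0,\infty))$ be orthogonal to $\ran(W_{+})$ and to $\ran(W_{-})$. Then $v$ vanishes on the unbounded component of $\RE^{n}\backslash K$. Consequently, if $\RE^{n}\backslash K$ is connected, then
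\be\label{span}
\overline{\ran(W_{+})+\ran(W_{-})}=\ran E((0,\infty))\,,
\ee
and the spectrum of $A$ in $(0,\infty)$ is purely absolutely continuous.
\end{theorem}
\begin{proof}
The hypothesis is preserved by the spectral projections of $A$, so we may assume $v=E(I)v$ with $I\subset(0,\infty)$ compact. Let $\mu:=\|E(\cdot)v\|^{2}$ and $\eta\in C^{\infty}_{\comp}(\RE^{n}\backslash K)$. For $a\in L^{2}(\mu)$ we have $\|A^{l}a(A)v\|\le c_{l}\|a\|_{L^{2}(\mu)}$, and $A^{l}$ acts as $(-\Delta)^{l}$ outside $K$. By interior regularity, $a\mapsto\eta\,a(A)v$ is bounded into $H^{m}$. It is therefore Hilbert--Schmidt into $H^{2}$ and has a kernel in $L^{2}(\mu;H^{2})$. Exhausting $\RE^{n}\backslash K$, we obtain functions $\psi_{\lambda}\in H^{2}_{\loc}(\RE^{n}\backslash K)$ such that
$$
a(A)v=\int a(\lambda)\psi_{\lambda}\,d\mu(\lambda)\ \text{ in }\RE^{n}\backslash K\,,\qquad\int\|\eta\psi_{\lambda}\|^{2}_{H^{2}}\,d\mu(\lambda)<\infty\,.
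$$
Applying $\Delta$ shows that $(\Delta+\lambda)\psi_{\lambda}=0$ for $\mu$-a.e. $\lambda$.

Let $f\in C^{\infty}_{\comp}(\RE^{n})$ and $p(t):=\langle e^{-itA_{0}}f,(1-\chi)e^{-itA}v\rangle$. As $t\to\pm\infty$, $p(t)$ tends to $\langle W_{\pm}f,v\rangle=0$. By \eqref{V},
$$
p'(t)=i\int\langle f,e^{it(A_{0}-\lambda)}V\psi_{\lambda}\rangle\,d\mu(\lambda)\,.
$$
Therefore
$$
p(0)=-\lim_{\eps\downarrow0}\int_{0}^{\pm\infty}e^{-\eps|t|}p'(t)\,dt=\lim_{\eps\downarrow0}\int\langle f,R^{0}_{\lambda\mp i\eps}V\psi_{\lambda}\rangle\,d\mu(\lambda)\,.
$$
The free LAP is uniform on $I$, so dominated convergence gives
$$
\int\big\langle f,(1-\chi)\psi_{\lambda}-R^{0,\mp}_{\lambda}V\psi_{\lambda}\big\rangle\,d\mu(\lambda)=0\,.
$$
Replacing $v$ with $E(J)v$, we see that the integral over every Borel set $J$ vanishes. Letting $f$ run through a countable dense set, we conclude that, for $\mu$-a.e. $\lambda$,
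$$
(1-\chi)\psi_{\lambda}=R^{0,+}_{\lambda}V\psi_{\lambda}=R^{0,-}_{\lambda}V\psi_{\lambda}\,.
$$
By \eqref{rellich}, $\psi_{\lambda}$ vanishes outside $B$. Being real analytic, it vanishes on the unbounded component of $\RE^{n}\backslash K$, and so does $v$. The last assertions follow from $|K|=0$ and $\ran(W_{\pm})\subseteq\ran(E((0,\infty))P_{ac})$.
\end{proof}

\section{Completeness of the wave operators}
Given a Borel set $I\subseteq\RE$, we say that $W_{\pm}$ is \emph{complete on $I$} if $\ran(E(I)W_{\pm})=\ran(E(I)P_{ac})$. We omit $I$ when $I=\RE$. One of the two signs is fixed in this section, and all statements hold for either.

\subsection{A criterion in terms of the Weyl function}
We call an admissible family $Q_{z}$ \emph{lossless on $I$} if, for every $\phi$, the function
$$
\lambda\mapsto\sqrt\eps\,\|Q^{-1}_{\lambda\pm i\eps}\phi\|
$$
tends to zero in measure on bounded subsets of $I$ as $\eps\downarrow0$. For two families with a common domain, we write $Q\sim\tilde Q$ if $Q_{z}-\tilde Q_{z}$ is a finite sum of terms $ZY_{z}Z^{*}$ of the following kind: $Z\in\Sch_{2}$ does not depend on $z$, $Y_{z}$ is norm-continuous on $\CO\backslash\RE$, and $\limsup_{\eps\downarrow0}\|Y_{\lambda\pm i\eps}\|<\infty$ for a.e. $\lambda$. A constant self-adjoint trace-class operator is such a term.

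\begin{lemma}\label{stable}
Let $Q$ and $\tilde Q$ be admissible.

\noindent
1) It suffices to check losslessness on a total set of vectors. If $Q$ is lossless on $I$ and $Z\in\Sch_{2}$, then $\sqrt\eps\,\|Q_{z}^{-1}Z\|_{2}\to0$ in measure on bounded subsets of $I$.

\noindent
2) If $Q\sim\tilde Q$, then $Q$ is lossless on $I$ if and only if $\tilde Q$ is.
\end{lemma}
\begin{proof}
1) Let $J$ be a bounded interval and $0<\eps\le1$. By its integral representation, a scalar Nevanlinna function $h$ satisfies $\int_{J}\im h(\lambda+i\eps)\,d\lambda\le c_{J}\im h(i)$. Applying this to $h(z)=\langle\phi,Q_{z}^{-1}\phi\rangle$ and using \eqref{adm}, we get
$$
\int_{J}\eps\,\|Q^{-1}_{\lambda\pm i\eps}\phi\|^{2}d\lambda\le c\,\|\phi\|^{2}\,,\qquad
\int_{J}\eps\,\|Q^{-1}_{\lambda\pm i\eps}Z\|_{2}^{2}\,d\lambda\le c\,\|Z\|_{2}^{2}\,.
$$
Both claims follow from Chebyshev's inequality, on approximating $\phi$ by linear combinations from the total set and $Z$ by operators of finite rank.

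2) Suppose that $Q$ is lossless on $I$. The difference $\tilde Q_{z}^{-1}\phi-Q_{z}^{-1}\phi$ is a finite sum of terms $(Q_{z}^{-1}Z)\,Y_{z}\,(Z^{*}\tilde Q_{z}^{-1}\phi)$. The last factor converges a.e., by Theorem \ref{BEN} applied to the operator $(f,s)\mapsto Zf+s\phi$. The middle factor stays bounded for a.e. $\lambda$. So 1) shows that $\tilde Q$ is lossless on $I$. The converse is symmetric.
\end{proof}

\begin{theorem}\label{criterion}
The wave operator $W_{\pm}$ is complete on $I$ if and only if the Weyl function \eqref{Q} is lossless on $I$. In particular, both wave operators are complete if $|\sigma_{ess}(T)|=0$. If $\sigma_{ess}(T)$ is countable, then in addition $\sigma_{sc}(A)=\emptyset$.
\end{theorem}
\begin{proof}
Let $a_{g}(\lambda)$ be the last term in \eqref{density}. Integration over $I$ gives
$$
\|E(I)P_{ac}\,g\|^{2}-\|W_{\pm}^{*}E(I)g\|^{2}=\int_{I}a_{g}(\lambda)\,d\lambda\,.
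$$
Hence completeness on $I$ means that $a_{g}=0$ a.e. on $I$ for each $g\in\mathscr S$.

If $Q$ is lossless on $I$, this follows from Lemma \ref{stable} with $Z=\tau|H^{m}$, because $\chi R^{0}_{z}g$ stays bounded in $H^{m}$ for $\lambda\ne0$. Conversely, suppose that all $a_{g}$ vanish a.e. on $I$. The identity $\tau g=\tau R^{0}_{z}A_{0}g-z\tau R^{0}_{z}g$ then gives $\sqrt\eps\,L_{z}\tau g\to0$ a.e. on $I$. Since $\tau\mathscr S$ is dense in $X$, $Q$ is lossless on $I$.

By Theorem \ref{LAP}, $L_{z}$ stays bounded for $\lambda\in\E$, and by Stone's formula $A$ is purely absolutely continuous on $\E$. The complement of $\E$ is null if $\sigma_{ess}(T)$ is null, and countable if $\sigma_{ess}(T)$ is countable. This proves the last two claims.
\end{proof}

\subsection{Completeness and the spectrum of $T$}
For a self-adjoint $T$ and a compact $C$ with $0\le C\le1$, acting in the same space, consider the admissible family
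$$
Q[T,C]_{z}:=T+1-\zeta(1-\zeta C)^{-1}=T-z-\zeta^{2}C-\zeta^{3}C(1-\zeta C)^{-1}C\,.
$$
For all but countably many $\lambda$, the operator $(1-\zeta C)^{-1}$ stays bounded as $\eps\downarrow0$.

\begin{lemma}\label{model}
1) If $\Ro P\in\Sch_{2}$ and $P\Ro|X-C\in\Sch_{1}$, then the Weyl function \eqref{Q} satisfies $Q\sim Q[T,C]$.

\noindent
2) $Q[T,0]$ is lossless on $I$ if and only if the absolutely continuous part of the spectral measure of $T$ vanishes on $I$.

\noindent
3) Suppose that $T$ is bounded and that $T+1$ has a bounded inverse $D$. Then $Q[T,C]$ is lossless on $\RE$ if and only if $\sigma_{ac}(D+C)=\emptyset$.
\end{lemma}
\begin{proof}
1) By \eqref{exp} and $P=\tau\Ro$,
$$
P(R^{0}_{z}-\Ro)|X=\sum_{j=1}^{m-1}\zeta^{j}(P\Ro)\Ro^{j-1}(P\Ro)^{*}+\zeta^{m}\tau\big(\chi\Ro^{m+2}R^{0}_{z}\chi\big)\tau'\,.
$$
For $\lambda\ne0$ the operator in the last parentheses stays bounded from $H^{-m}$ to $H^{m}$. Since $\tau|H^{m}\in\Sch_{2}$, we get $Q\sim T-z-\zeta^{2}P\Ro|X\sim T-z-\zeta^{2}C$. The hypotheses imply $C\in\Sch_{2}$, so the last family is equivalent to $Q[T,C]$.

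2) By Fatou's theorem, $\frac\eps\pi\|(T-z)^{-1}\phi\|^{2}$ converges a.e. to the density of the absolutely continuous part of the spectral measure of $\phi$.

3) One has $Q[T,C]_{z}^{-1}=(1-\zeta C)(1-\zeta(D+C))^{-1}D$. For a.e. $\lambda$ the first factor and its inverse stay bounded, and $D$ is onto. Furthermore
$$
\eps\,\|(1-\zeta(D+C))^{-1}\psi\|^{2}=\big|\im\langle\psi,(D+C-\zeta^{-1})^{-1}\psi\rangle\big|\,.
$$
For $\lambda\ne-1$, the point $\zeta^{-1}$ tends to $(\lambda+1)^{-1}$ nontangentially, so Fatou's theorem applies again.
\end{proof}

We next show that, if $P_{K}\Ro P_{K}$ is not of trace class, then $C$ can be prescribed rather freely by choosing $X$. Call a sequence $\beta_{j}$ \emph{slow} if $1\ge\beta_{1}\ge\beta_{2}\ge\dots$, $\beta_{j}\to0$ and $\sum_{j}\beta_{j}=\infty$.

\begin{lemma}\label{realize}
Suppose $P_{K}\Ro P_{K}\notin\Sch_{1}$. Then there is a slow sequence $\beta_{j}$ with the following property. For every compact $C\ge0$ in an infinite-dimensional Hilbert space $\Hi$ with $s_{j}(C)\le\beta_{j}$, there is a unitary map $U$ from $\Hi$ onto a closed subspace $X\subseteq\N$ such that
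$$
\Ro P\in\Sch_{2}\,,\qquad P\Ro|X-UCU^{-1}\in\Sch_{1}\,.
$$
\end{lemma}
\begin{proof}
Let $e$ run through an orthonormal eigenbasis of the compact operator $P_{K}\Ro|\N$, with eigenvalues $c(e)\in(0,1]$. By hypothesis $\sum_{e}c(e)=\infty$. By Lemma \ref{map} with $X=\N$ we have $P_{K}\Ro^{m/2}\in\Sch_{2}$, that is, $\sum_{e}\langle e,\Ro^{m}e\rangle<\infty$. For $\eta>0$ there is $c_{\eta}$ such that $t^{2}\le\frac\eta2t+c_{\eta}t^{m}$ on $[0,1]$. Hence
$$
\|\Ro e\|^{2}>\eta\,c(e)\quad\Longrightarrow\quad c(e)\le2c_{\eta}\eta^{-1}\langle e,\Ro^{m}e\rangle\,,
$$
and such vectors contribute a finite amount to $\sum_{e}c(e)$. We can therefore select disjoint finite sets of eigenvectors such that, on the $p$-th set, $\|\Ro e\|^{2}\le2^{-p}c(e)$ and $1\le\sum c(e)\le2$. List their union as $e_{1},e_{2},\dots$, with eigenvalues $c_{1}\ge c_{2}\ge\dots$. Then $\sum_{j}\|\Ro e_{j}\|^{2}<\infty$, and $\beta_{j}:=c_{4j}$ is slow.

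Given $C$, enumerate an orthonormal eigenbasis $b_{j}$ so that the eigenvector belonging to a nonzero $s_{i}(C)$ has index at most $2i$. The eigenvalues $\kappa_{j}$ then satisfy $0\le\kappa_{j}\le c_{2j}$. Choose distinct odd integers $n_{j}$ with $c_{n_{j}}\le2^{-j}$. On the unit vectors of $\operatorname{span}\{e_{2j},e_{n_{j}}\}$ the form $\langle f,\Ro f\rangle$ takes all values between $c_{n_{j}}$ and $c_{2j}$. So one of them, $f_{j}$, satisfies $|\langle f_{j},\Ro f_{j}\rangle-\kappa_{j}|\le2^{-j}$. The $f_{j}$ are orthonormal, $\langle f_{i},\Ro f_{j}\rangle=0$ for $i\ne j$, and $\sum_{j}\|\Ro f_{j}\|^{2}<\infty$. Set $Ub_{j}:=f_{j}$.
\end{proof}

The last tool is a variant of the Weyl--von Neumann--Kuroda theorem \cite{Ku}. We follow the classical iteration, but we need to control the sign of the perturbation, each of its singular values, and the position of the resulting eigenvalues.

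\begin{lemma}\label{diag}
Let $\beta_{j}$ be slow. Let $\Sigma_{0}\subseteq\Sigma\subseteq\RE$, with $\Sigma_{0}$ closed, and suppose that, for some $r_{0}>0$,
\be\label{thick}
\Sigma\cap[x-2r,x-r]\ne\emptyset\qquad\text{for all }x\in\Sigma_{0}\,,\ 0<r\le r_{0}\,.
\ee
Let $D$ be a countable direct sum of bounded self-adjoint operators, acting in spaces $\Hi_{i}$, with spectra in $\Sigma_{0}$. Then there are a compact $C\ge0$ with $s_{j}(C)\le\beta_{j}$ and a self-adjoint $\hat C\in\Sch_{1}$, both reduced by every $\Hi_{i}$, such that $D-C+\hat C$ has an orthonormal basis of eigenvectors with eigenvalues in $\Sigma$. If $\Sigma_{0}=\RE$, one can take $\hat C=0$.
\end{lemma}
\begin{proof}
After halving the sequence, it suffices to obtain $s_{j}(C)\le2\beta_{j}$. Let $g_{1},g_{2},\dots$ be a total sequence of vectors, each lying in one of the $\Hi_{i}$. Starting from $D_{0}=D$ and $\mathfrak F_{0}=\{0\}$, we construct operators $D_{p}=D_{p-1}-C_{p}+\hat C_{p}$ and increasing finite-dimensional spaces $\mathfrak F_{p}\ni g_{p}$ with these properties:

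(i) $\mathfrak F_{p}$ is spanned by eigenvectors of $D_{p}$ with eigenvalues in $\Sigma$, each lying in one of the $\Hi_{i}$;

(ii) the spectrum of $D_{p}$ on $\mathfrak F_{p}^{\perp}$ lies in $\Sigma_{0}$;

(iii) $C_{p}$ and $\hat C_{p}$ are reduced by every $\Hi_{i}$ and vanish on $\mathfrak F_{p-1}$.

Suppose $g_{p}\in\Hi_{i}$. Let $M$ be the part of $D_{p-1}$ in $\Hi_{i}\cap\mathfrak F_{p-1}^{\perp}$, and let $g$ be the projection of $g_{p}$ onto this space. Let $N_{p}$ be a large integer, to be fixed below. Since $\sum_{j}\beta_{j}=\infty$, we can cover $\sigma(M)$ with consecutive half-open intervals $J_{1},\dots,J_{q_{p}}$, $q_{p}\ge1$, of lengths $\ell_{l}:=\beta_{N_{p}+l}/3\le r_{0}$. Let $M_{l}$ and $x_{l}$ be the parts of $M$ and $g$ in the spectral subspace of $J_{l}$.

If $x_{l}=0$, we leave $M_{l}$ unchanged. Otherwise let $[a_{l},b_{l}]$ be the convex hull of $\sigma(M_{l})$, and choose $t_{l}\in\Sigma\cap[a_{l}-2\ell_{l},a_{l}-\ell_{l}]$. Set
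$$
y_{l}:=(M_{l}-t_{l})x_{l}\,,\qquad C_{p,l}:=\frac{\langle y_{l},\cdot\rangle\,y_{l}}{\langle x_{l},y_{l}\rangle}\,.
$$
Then $(M_{l}-C_{p,l})x_{l}=t_{l}x_{l}$. Since $\ell_{l}\le M_{l}-t_{l}\le3\ell_{l}$, we have $0\le C_{p,l}\le\beta_{N_{p}+l}$. Because $C_{p,l}$ is nonnegative and of rank one, the simple eigenvalue $t_{l}$ is the only spectrum of $M_{l}-C_{p,l}$ outside $[a_{l},b_{l}]$. For the same reason, the spectrum in each component of $[a_{l},b_{l}]\backslash\Sigma_{0}$ consists of at most one simple eigenvalue. We move each of the latter eigenvalues to an endpoint of its component. This is done by an operator $\hat C_{p,l}$ with $\hat C_{p,l}x_{l}=0$ and $\|\hat C_{p,l}\|_{1}\le|J_{l}\backslash\Sigma_{0}|$.

Let $C_{p}$ and $\hat C_{p}$ be the direct sums of these operators over $l$, extended by zero, and let $\mathfrak F_{p}:=\mathfrak F_{p-1}\oplus\operatorname{span}\{x_{l}\}$. Then $g_{p}\in\mathfrak F_{p}$ and (i)--(iii) hold. Moreover $C_{p}$ has rank at most $q_{p}$, and
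$$
s_{l}(C_{p})\le\beta_{N_{p}+l}\,,\qquad\|\hat C_{p}\|_{1}\le\big|\{x\notin\Sigma_{0}:\dist(x,\sigma(M))\le\beta_{N_{p}}\}\big|\,.
$$
The last measure tends to zero as $N_{p}\to\infty$, since $\sigma(M)$ is a compact subset of $\Sigma_{0}$. It equals zero if $\Sigma_{0}=\RE$. Put $\rho_{p}:=q_{1}+\dots+q_{p}$ and $\rho_{0}:=0$. We fix $N_{p}$ so large that $\|\hat C_{p}\|_{1}\le2^{-p}$, $N_{p}\ge\rho_{p-1}$ and, for $p\ge2$, $\beta_{N_{p}}\le2^{-p}\beta_{\rho_{p-1}}$.

Now set $C:=\sum_{p}C_{p}$ and $\hat C:=\sum_{p}\hat C_{p}$. For $\rho_{p-1}<j\le\rho_{p}$,
$$
s_{j}(C)\le s_{j-\rho_{p-1}}(C_{p})+\sum_{p'>p}\|C_{p'}\|\le2\beta_{j}\,.
$$
By (iii), the eigenvectors in (i) remain eigenvectors of $D-C+\hat C$ with the same eigenvalues. They are total because $g_{p}\in\mathfrak F_{p}$.
\end{proof}

\begin{theorem}\label{dichotomy}
1) Suppose $P_{K}\Ro P_{K}\in\Sch_{1}$. Then, for every extension $A_{X,T}$ and every Borel set $I$, the wave operator $W_{\pm}$ is complete on $I$ if and only if the absolutely continuous part of the spectral measure of $T$ vanishes on $I$.

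\noindent
2) Suppose $P_{K}\Ro P_{K}\notin\Sch_{1}$, and let $T_{0}$ be any self-adjoint operator with $|\sigma_{ess}(T_{0})|>0$. Among the extensions $A_{X,T}$ with $T$ unitarily equivalent to $T_{0}$, there is one for which both wave operators are complete and one for which neither is.

\noindent
3) The first case occurs if $K$ has upper Minkowski dimension less than two. The second occurs if $K=\Gamma=\partial\Omega$ is smooth and $n\ge3$.
\end{theorem}
\begin{proof}
1) For every $X$ we have $0\le P\Ro^{2}P\le P\Ro P\in\Sch_{1}$. Hence $Q\sim Q[T,0]$ by Lemma \ref{model}. The claim follows from part 2) of that lemma, Lemma \ref{stable} and Theorem \ref{criterion}.

2) Let $T_{0}$ act in $\Hi$, and let $\beta_{j}$ be given by Lemma \ref{realize}. For $C\ge0$ in $\Hi$ with $s_{j}(C)\le\beta_{j}$, take $U$ and $X$ from that lemma and put $T:=UT_{0}U^{-1}$. By Lemmas \ref{stable} and \ref{model} and Theorem \ref{criterion}, the wave operator of $A_{X,T}$ is complete if and only if $Q[T_{0},C]$ is lossless on $\RE$. It remains to make two choices of $C$; neither will depend on the sign. We use that a direct sum is lossless if and only if all its summands are, which follows from Lemma \ref{stable}.

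\emph{A complete extension.} For $i\in\mathbb Z$, let $\Hi_{i}$ be the absolutely continuous spectral subspace of $T_{0}$ for the set $\{2^{i}\le|t+1|<2^{i+1}\}$, and let $D_{(i)}$ be the inverse of $(T_{0}+1)|\Hi_{i}$. Apply Lemma \ref{diag} to $-\bigoplus_{i}D_{(i)}$ with $\Sigma_{0}=\Sigma=\RE$. It gives $C$ such that every $D_{(i)}+C|\Hi_{i}$ has pure point spectrum. Extend $C$ by zero to the singular subspace of $T_{0}$. By parts 2) and 3) of Lemma \ref{model}, all the summands of $Q[T_{0},C]$ are lossless.

\emph{An incomplete extension.} Choose a compact set $\Lambda\subseteq\sigma_{ess}(T_{0})\backslash\{-1\}$ of positive measure, and let $\Sigma:=\{(t+1)^{-1}:t\in\Lambda\}$. By Lebesgue's density theorem and Egorov's theorem, there is a compact $\Sigma_{0}\subseteq\Sigma$ of positive measure satisfying \eqref{thick}. Apply Lemma \ref{diag} to the operator $M$ of multiplication by $x$ in $L^{2}(\Sigma_{0})$. We obtain $C_{1}$ and $\hat C$ such that $D:=M-C_{1}+\hat C$ is diagonal with eigenvalues in $\Sigma$. Then $T_{1}:=D^{-1}-1$ is bounded and diagonal, with eigenvalues $t_{j}\in\sigma_{ess}(T_{0})$. By the Kato--Rosenblum theorem, $D+C_{1}=M+\hat C$ has absolutely continuous spectrum. So $Q[T_{1},C_{1}]$ is not lossless, by Lemma \ref{model}.

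We now embed $T_{1}$ in a trace-class perturbation of $T_{0}$. Since $t_{j}\in\sigma_{ess}(T_{0})$, there are orthonormal vectors $h_{j}\in\dom(T_{0})$ with $\|(T_{0}-t_{j})h_{j}\|\le2^{-j}$. Let $P_{1}$ be the projection onto their closed span, and let
$$
Y:=\sum_{j}\langle h_{j},\cdot\rangle\,(T_{0}-t_{j})h_{j}\in\Sch_{1}\,.
$$
The matrix $\langle h_{i},(T_{0}-t_{j})h_{j}\rangle$ is Hermitian, so $P_{1}Y=Y^{*}P_{1}$. Hence $\tilde T:=T_{0}-Y-Y^{*}+P_{1}Y$ is self-adjoint and $\tilde Th_{j}=t_{j}h_{j}$. Identifying the eigenbasis of $T_{1}$ with $\{h_{j}\}$, we have $\tilde T=T_{1}\oplus T_{2}$ for some self-adjoint $T_{2}$. With $C:=C_{1}\oplus0$,
$$
Q[T_{0},C]\sim Q[T_{1},C_{1}]\oplus Q[T_{2},0]\,,
$$
and this family is not lossless.

3) Suppose $|\{d<r\}|\le c\,r^{n-\delta}$ for $r\le1$, with $\delta<2$. For $l\ge0$, choose smooth $\chi_{l}$, equal to $1$ near $K$ and supported in $\{d<2^{-l}\}$, with $|\partial^{a}\chi_{l}|\le c\,2^{l|a|}$ for $|a|\le2$. Let $1=\sum_{l\ge0}\varphi_{l}(-i\nabla)$ be a Littlewood--Paley decomposition. Since $P_{K}(A_{0}+1)u$ depends only on $u$ near $K$,
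$$
P_{K}\Ro^{1/2}=\sum_{l\ge0}P_{K}(A_{0}+1)\,\chi_{l}\,\varphi_{l}(-i\nabla)\Ro^{3/2}\,.
$$
By Leibniz's rule and $\|f(x)g(-i\nabla)\|_{2}=(2\pi)^{-n/2}\|f\|\,\|g\|$, the Hilbert--Schmidt norm of the $l$-th term is at most
$$
c\,2^{-l}\,2^{-l(n-\delta)/2}\,2^{ln/2}=c\,2^{-l(1-\delta/2)}\,.
$$
Thus $P_{K}\Ro^{1/2}\in\Sch_{2}$, which is the first case.

Let now $K=\Gamma$ be smooth. The trace $\gamma_{0}:H^{s}\to H^{s-1/2}(\Gamma)$ is bounded and onto for $s=2,3$. So the single-layer potentials $\phi=\Ro\gamma_{0}'\sigma\in\N$ satisfy
$$
\|\phi\|\asymp\|\sigma\|_{H^{-3/2}(\Gamma)}\,,\qquad\|\Ro^{1/2}\phi\|\asymp\|\sigma\|_{H^{-5/2}(\Gamma)}\,.
$$
Let $\sigma$ range over the span of the first $j$ Laplace--Beltrami eigenfunctions. Weyl's law and the min-max principle give $s_{j}(P_{K}\Ro P_{K})\ge c\,j^{-2/(n-1)}$. This is not summable for $n\ge3$.
\end{proof}

\begin{remark}\label{unitary}
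Let $\RE^{n}\backslash K$ be connected and $I\subseteq(0,\infty)$. The matrix $S_{\lambda}$ is unitary for a.e. $\lambda\in I$ if and only if $\ran(E(I)W_{+})=\ran(E(I)W_{-})$. By \eqref{span}, this holds if and only if both wave operators are complete on $I$.
\end{remark}

\section{Examples}
\subsection{A local interface condition on the circle}
Let $K$ be the unit circle in $\RE^{2}$, with angular variable $\theta$, and let $b>0$. In the notation of \cite{MPS}, consider the conditions
$$
[\gamma_{0}]u=0\,,\qquad[\gamma_{1}]u=ib\,\partial_{\theta}\gamma_{0}u\,.
$$
Here $X$ is the closed span of the single-layer potentials of $e^{il\theta}$, $l\ne0$. These are mutually orthogonal eigenvectors of $T$. By Remark \ref{dict}, the eigenvalues $t_{l}$ are given by
$$
t_{l}+1=\frac{(bl)^{-1}-p_{l}(1)}{-p_{l}'(1)}\,,\qquad p_{l}(s):=I_{|l|}(\sqrt s)\,K_{|l|}(\sqrt s)\,,
$$
where $I_{|l|}$ and $K_{|l|}$ are the modified Bessel functions. Their series expansions give
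$$
p_{l}(s)=\frac1{2|l|}-\frac{s}{4|l|^{3}}+O(l^{-4})\,,
$$
locally uniformly in $\operatorname{Re}s>0$. Hence $\sigma_{ess}(T)=\emptyset$ for $b\ne2$. For $b=2$ one has $\sigma_{ess}(T)=\{0\}$, so the resolvent difference is not compact. For $b>2$ the equations $p_{l}(s)=(bl)^{-1}$, $l\ge1$, have solutions $s_{l}\to\infty$. Each $-s_{l}$ is an eigenvalue of $A$, so $A$ is not semi-bounded. Thus the hypotheses of \cite{MPS} fail for all $b\ge2$.

There are no positive eigenvalues: an eigenfunction would vanish outside the circle, and then both its interior Cauchy data would vanish. For every $b>0$, Theorems \ref{LAP}, \ref{SM} and \ref{criterion} therefore give LAP and a unitary scattering matrix at every positive energy, completeness, and $\sigma_{sc}(A)=\emptyset$.

\subsection{Extensions of Kre\u\i n type}
Let $K=\Gamma$, $X=\N$ and $T=a\in\RE$; for $a=-1$ the operator $A+1$ is the Kre\u\i n--von Neumann extension. Then $\sigma_{ess}(T)=\{a\}$. The wave operators are complete and $\sigma_{sc}(A)=\emptyset$. At nonzero energies LAP fails exactly at $a$ and at the eigenvalues.

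\subsection{Open arcs}
Let $K$ be a simple Lipschitz arc in $\RE^{2}$ with distinct endpoints. Then $\RE^{2}\backslash K$ is connected, $\dim\N=\infty$, and the first case of Theorem \ref{dichotomy} applies.

If $T$ has an orthonormal basis of eigenvectors with eigenvalues dense in $\RE$, then LAP in $\B(L^{2}_{\alpha},L^{2}_{-\alpha})$ fails at every nonzero energy. Nevertheless the positive spectrum of $A$ is purely absolutely continuous, the wave operators are complete, and \eqref{kernel} defines a unitary scattering matrix for a.e. $k$.

If instead $T$ is unitarily equivalent to multiplication by $x$ in $L^{2}(0,\infty)$, then $(A+1)^{-1}=\Ro+(T+1)^{-1}P\ge0$, so $A$ is semi-bounded. Formula \eqref{kernel} still gives the scattering matrix, but by Remark \ref{unitary} it fails to be unitary at almost every positive energy.

\end{document}
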